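\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the DDVV Conjecture and a Discrete Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a submanifold $M^n$, $n\geq 2$, of a space form $N^{n+m}(c)$. Write $H$ for its mean curvature vector, and $R$, $R^\perp$ for the curvature tensors of its tangent and normal bundles. In orthonormal frames $\{e_i\}$ and $\{\nu_r\}$ of these bundles, the two normalized scalar curvatures are
\begin{align*}
\rho&=\frac{2}{n(n-1)}\sum_{i<j}R(e_i,e_j,e_j,e_i),\\
\rho^\perp&=\frac{2}{n(n-1)}\Big(\sum_{i<j}\sum_{r<s}\langle R^\perp(e_i,e_j)\nu_r,\nu_s\rangle^2\Big)^{1/2}.
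\end{align*}
The following statement, now a theorem, is known as the {\sl DDVV Conjecture}, after De Smet, Dillen, Verstraelen, and Vrancken~\cite{ddvv}.

\begin{conj}\label{geo}
At every point of $M$, we have $\rho+\rho^\perp\leq |H|^2+c$.
\end{conj}

For real $n\times n$ matrices, put $\langle X,Y\rangle=\tr(XY^T)$, $\|X\|^2=\langle X,X\rangle$, and $[X,Y]=XY-YX$. The Gauss and Ricci equations turn Conjecture~\ref{geo} into the following inequality for the traceless parts of the shape operators (see~\cite{dfv}). As in~\cite{lu2}, we call it $P(n,m)$.

\begin{conj}\label{alg}
Any real symmetric $n\times n$ matrices $A_1,\dots,A_m$ satisfy
\begin{equation}\label{P}
2\sum_{r<s}\|[A_r,A_s]\|^2\leq\Big(\sum_{r=1}^m\|A_r\|^2\Big)^2.
\end{equation}
\end{conj}

The case $m=2$ is in~\cite{cdk,ddvv}, and the case $n=3$ is in~\cite{cl}. The main theorem of Lu's paper~\cite[Theorem 4]{lu2} is $P(n,3)$. Its proof solves a second extremal problem inside the first, case by case. The general inequality was then proved by Lu~\cite{lu} and, independently, by Ge and Tang~\cite{gt}; see the survey~\cite{survey}.

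The shorter of the two general proofs is Lu's. An extremal argument reduces~\eqref{P} to the estimate
\begin{equation}\label{luineq}
\sum_{r\geq2}\|[A_1,A_r]\|^2\leq\|A_1\|^2\Big(\|A_2\|^2+\sum_{r\geq2}\|A_r\|^2\Big)
\end{equation}
for mutually orthogonal matrices of nonincreasing norms. (This estimate was recently sharpened in~\cite{ly}.) To prove~\eqref{luineq}, one determines which eigenvalue gaps of $A_1$ can exceed $\|A_1\|$, bounds the spectrum of an auxiliary matrix by computing a determinant, and applies Bessel's inequality. Ge and Tang combine a similar study of the gaps with a continuity method.

In this paper we give a shorter proof of $P(n,3)$, which works unchanged for all $m$. It needs no estimate such as~\eqref{luineq}, no study of the gaps, and no orthogonalization of the matrices. At a maximum point, every linear combination of the $A_r$ satisfies one and the same matrix equation. We diagonalize the longest combination and subtract two diagonal entries of that equation.

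\begin{remark}
The ingredients have the following sources. The Lagrange equations of Lemma~\ref{lagrange} appear, for $m=3$, in the proof of~\cite[Lemma 3]{lu2}, where they are only paired with the matrices themselves. Singling out the longest matrix and diagonalizing it is also done in~\cite{lu2,lu}. Lemma~\ref{graph} and inequality~\eqref{corner} below are the counterparts of Lemma~1 of~\cite{lu} and of a step in the proof of Lemma~2 there. Lemma~\ref{graph} is a bound of Anderson--Morley type for the Laplacian of a weighted graph (see~\cite{am,db}), and subtracting two rows of the eigenvalue equation is a familiar device in that subject. What is new, to our knowledge, is the observation that the diagonal of the Lagrange equation is itself such an eigenvalue equation, so that this device applies to it directly.
\end{remark}

The proof is in Section~\ref{main} and quotes none of the results above. Section~\ref{more} is not needed for it. There we show that the same argument gives the equality case and the inequality behind the pinching theorem of~\cite{lili,cx}.

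\section{Proof of $P(n,m)$.}\label{main}

\begin{theorem}\label{thm}
Inequality~\eqref{P} holds for all $n$ and $m$. In particular, any real symmetric $n\times n$ matrices $A,B,C$ satisfy
\[
2\big(\|[A,B]\|^2+\|[B,C]\|^2+\|[C,A]\|^2\big)\leq\big(\|A\|^2+\|B\|^2+\|C\|^2\big)^2.
\]
\end{theorem}

We begin with a discrete maximum principle.

\begin{lemma}\label{graph}
Let $w_{ij}=w_{ji}\geq0$, and let $a_1\geq\dots\geq a_n$ with $a_1>a_n$. If
\begin{equation}\label{eigen}
\lambda a_i=2\sum_{j}w_{ij}(a_i-a_j)\qquad\text{for all } i,
\end{equation}
then $\lambda\leq 2w_{1n}+\sum_{i\neq j}w_{ij}$.
\end{lemma}

{\bf Proof.} Put $\delta=a_1-a_n$. Subtracting the last equation from the first gives
\begin{equation}\label{chain}
\begin{split}
\lambda\delta&=2\sum_{j>1}w_{1j}(a_1-a_j)+2\sum_{j<n}w_{jn}(a_j-a_n)\\
&\leq2\delta\Big(\sum_{j>1}w_{1j}+\sum_{j<n}w_{jn}\Big)
\leq2\delta\Big(w_{1n}+\sum_{i<j}w_{ij}\Big),
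\end{split}
\end{equation}
because $(1,n)$ is the only pair that occurs in both sums. Now divide by $\delta$. \qed

\medskip

On $m$-tuples of symmetric matrices, define
\[
F=\sum_{r,s}\|[A_r,A_s]\|^2,\qquad S=\sum_r\|A_r\|^2,
\]
so that~\eqref{P} reads $F\leq S^2$. For $\xi\in\R^m$, write $A(\xi)=\sum_r\xi_rA_r$.

\begin{lemma}\label{lagrange}
Suppose that the maximum $\lambda$ of $F$ on the sphere $S=1$ is attained at $(A_1,\dots,A_m)$. Then
\begin{equation}\label{EL}
\sum_s[A_s,[A_s,A(\xi)]]=\lambda A(\xi)\qquad\text{for all }\xi\in\R^m.
\end{equation}
\end{lemma}

{\bf Proof.} By homogeneity, $F-\lambda S^2\leq0$ everywhere, with equality at the given tuple. So its derivative with respect to $A_r$ vanishes there in every symmetric direction $X$:
\[
4\sum_s\langle[A_s,A_r],[A_s,X]\rangle-4\lambda\langle A_r,X\rangle=0.
\]
Since $A_s$ is symmetric, the map $Y\mapsto[A_s,Y]$ is self-adjoint. Hence the symmetric matrix $\sum_s[A_s,[A_s,A_r]]-\lambda A_r$ is orthogonal to every symmetric $X$, and so it is zero. Multiply by $\xi_r$ and sum over $r$. \qed

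\medskip

{\bf Proof of Theorem~\ref{thm}.} The sphere $S=1$ is compact, so we can take $\lambda$ and $A_1,\dots,A_m$ as in Lemma~\ref{lagrange}. We must show that $\lambda\leq1$, and we may assume that $\lambda>0$.

Choose a unit vector $\xi$ for which $A=A(\xi)$ has the largest norm. After conjugating all the $A_r$ by one orthogonal matrix, we have
\[
A=\diag(a_1,\dots,a_n),\qquad a_1\geq\dots\geq a_n.
\]
Since $\lambda A\neq0$, equation~\eqref{EL} shows that $A$ is not a multiple of the identity. Thus $a_1>a_n$. Put
\[
h_{ij}=\big((A_1)_{ij},\dots,(A_m)_{ij}\big)\in\R^m,\qquad w_{ij}=|h_{ij}|^2.
\]
Then $\sum_{i,j}w_{ij}=S=1$, and the entries of $A(\eta)$ are $\langle h_{ij},\eta\rangle$ for any $\eta\in\R^m$.

For a symmetric matrix $B=(b_{ij})$, we have $[B,A]_{ij}=b_{ij}(a_j-a_i)$, and therefore
\[
[B,[B,A]]_{ii}=2\sum_jb_{ij}^2(a_i-a_j).
\]
So the diagonal of~\eqref{EL} is exactly~\eqref{eigen}, and Lemma~\ref{graph} gives
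\begin{equation}\label{bound}
\lambda\leq2w_{1n}+\sum_{i\neq j}w_{ij}.
\end{equation}
Take a unit vector $\eta$ with $h_{1n}=|h_{1n}|\eta$. The $(1,n)$ and $(n,1)$ entries of $A(\eta)$ both equal $|h_{1n}|$. By the choice of $\xi$,
\begin{equation}\label{corner}
2w_{1n}\leq\|A(\eta)\|^2\leq\|A\|^2=\sum_i\langle h_{ii},\xi\rangle^2\leq\sum_iw_{ii}.
\end{equation}
Together, \eqref{bound} and~\eqref{corner} give $\lambda\leq\sum_{i,j}w_{ij}=1$. \qed

\section{The equality case and pinching theorems.}\label{more}

Both results of this section are known; we include them because they follow quickly from~\eqref{chain} and~\eqref{corner}. Let $n,m\geq2$, and let $E_{ij}$ denote the matrix units. The first result is due to Ge and Tang~\cite{gt}.

\begin{theorem}
Equality holds in~\eqref{P} if and only if, after a simultaneous orthogonal conjugation,
\begin{equation}\label{model}
A_r=\mu\xi_r(E_{11}-E_{nn})+\mu\eta_r(E_{1n}+E_{n1}),\qquad r=1,\dots,m,
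\end{equation}
for some $\mu\geq0$ and some orthonormal vectors $\xi,\eta\in\R^m$.
\end{theorem}

{\bf Proof.} For the tuple~\eqref{model}, both sides of~\eqref{P} equal $16\mu^4$. Conversely, suppose that $F=S^2\neq0$, and scale so that $S=1$. By Theorem~\ref{thm} the tuple is a maximum point, with $\lambda=1$. So \eqref{chain} and~\eqref{corner} consist of equalities, whichever maximizing vector $\xi$ is chosen.

By~\eqref{corner}, $\eta$ is also a maximizing vector, and $A(\eta)=\mu(E_{1n}+E_{n1})$ with $\mu>0$. Starting again with $\eta$ in place of $\xi$, we may therefore assume that $A=\diag(\mu,0,\dots,0,-\mu)$.

Now $a_1-a_j<\delta$ and $a_j-a_n<\delta$ for $1<j<n$. So equality in~\eqref{chain} forces $h_{ij}=0$ for every pair $i<j$ other than $(1,n)$. Equality in~\eqref{corner} gives $h_{ii}=a_i\xi$ and $|h_{1n}|=\mu$. Finally, $\langle h_{1n},\xi\rangle=0$ because $A$ is diagonal. This is~\eqref{model}. \qed

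\medskip

The second result is the algebraic step in the pinching theorem of Li and Li~\cite{lili} and of Chen and Xu~\cite{cx} for minimal submanifolds of spheres. It contains the inequality called $P'(n,m)$ in~\cite{lu2}.

\begin{theorem}
Any real symmetric $n\times n$ matrices $A_1,\dots,A_m$ satisfy
\[
\sum_{r,s}\|[A_r,A_s]\|^2+\sum_{r,s}\langle A_r,A_s\rangle^2\leq\frac32\Big(\sum_r\|A_r\|^2\Big)^2.
\]
\end{theorem}

{\bf Proof.} Let $\kappa$ be the maximum of the left side on the sphere $S=1$. We may assume that $\kappa>1$. At a maximum point, differentiating as in Lemma~\ref{lagrange} gives
\[
\sum_s[A_s,[A_s,A_r]]+\sum_s\langle A_r,A_s\rangle A_s=\kappa A_r.
\]
Choose $\xi$ and $A=A(\xi)$ as in the proof of Theorem~\ref{thm}. Then $\xi$ is an eigenvector of the Gram matrix $(\langle A_r,A_s\rangle)$, with eigenvalue $\|A\|^2\leq1$. Hence~\eqref{EL} holds for this $\xi$ with $\lambda=\kappa-\|A\|^2>0$, and \eqref{bound} and~\eqref{corner} follow as before. They give
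\[
\kappa\leq\|A\|^2+2w_{1n}+\sum_{i\neq j}w_{ij}\leq1+2w_{1n}.
\]
Since $2w_{1n}$ is at most each of $\sum_iw_{ii}$ and $\sum_{i\neq j}w_{ij}$, whose sum is $1$, we get $\kappa\leq\frac32$. \qed

\end{document}
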